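\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb{E}}
\newcommand\Ex{\mathbf{E}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathbb{A}}
\newcommand\T{\mathbb{T}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\Sample{\mathcal{S}}
\newcommand\Lift{\mathcal{L}}
\newcommand\Op{{\operatorname{T}}}
\newcommand\eps{\varepsilon}
\newcommand\bg{\mathbf{g}}
\newcommand\bz{\mathbf{z}}
\newcommand\bn{\mathbf{n}}

\begin{document}

\title[Ionescu--Wainger and limited independence]{The Ionescu--Wainger multiplier theorem and limited independence}
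\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B15}

\begin{abstract}
The Ionescu--Wainger theorem transfers $L^p$ bounds for a Fourier multiplier on $\R^d$ to the sum of its copies over a family of major arcs. We give a short proof of Tao's uniform version of this theorem, with the smaller and explicit constant $3^d(4r)^k$ on $\ell^{2r}$. The proof uses neither superorthogonality, decoupling, sunflower bounds, nor the Magyar--Stein--Wainger sampling principle. It consists of Poisson summation, a hypercontractive inequality with an elementary inductive proof, and one interpolation. The major arc sampling theorem and the adelic multiplier theorem follow by duality.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the $\ell^p$ norm of a Fourier multiplier on $\Z^d$ whose symbol lives on major arcs. We adopt the setting of Tao \cite{tao}. Write $\T = \R/\Z$ and $e(\theta) = e^{2\pi i\theta}$. The Fourier transform on $\R^d$ and its inverse are
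$$ \hat f(\theta) = \int_{\R^d} f(x) e(x\cdot\theta)\,dx, \qquad \check m(x) = \int_{\R^d} m(\theta) e(-x\cdot\theta)\,d\theta, $$
and we use the same signs on other groups. A symbol $m \in C_c^\infty(\R^d)$ gives an operator $\Op_m f \coloneqq \check m * f$ on $\R^d$. For each finite set $\Sigma \subset \T^d$ it also gives an operator on $\Z^d$, namely
\begin{equation}\label{op-def}
\Op_{m;\Sigma} f(n) \coloneqq \sum_{\alpha\in\Sigma} \int_{\R^d} m(\theta) e(-n\cdot(\alpha+\theta)) \hat f(\alpha+\theta)\,d\theta .
\end{equation}

Let $\T^d[Q] \coloneqq \{\alpha \in \T^d : Q\alpha = 0\}$. Magyar, Stein, and Wainger \cite{msw} showed that $\Op_{m;\T^d[Q]}$ inherits the $L^p$ bounds of $\Op_m$ when $m$ is supported in $[-\frac1{2Q},\frac1{2Q}]^d$. Ionescu and Wainger \cite{IW} discovered that certain unions of such subgroups behave almost as well, even if the support of $m$ is far wider than the reciprocal of their common denominator. The following formulation of these unions is taken from \cite{tao}.

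\begin{definition}[Major arcs]\label{major-arc}
A \emph{major arc parameter set} $(d,k,S,\eps)$ consists of integers $d,k\geq 1$, a finite set $S$ of pairwise coprime positive integers, and a real number $\eps>0$. For $A \subseteq S$ and $j \geq 0$ put
$$ Q_A \coloneqq \prod_{q\in A} q, \qquad \Sigma_A \coloneqq \T^d[Q_A] \setminus \bigcup_{B \subsetneq A} \T^d[Q_B], \qquad \Sigma_{\leq j} \coloneqq \bigcup_{|A|\leq j} \Sigma_A. $$
Given an integer $r\geq 1$ and $0<c<1$, the parameter set is \emph{$(r,c)$-good} if
\begin{equation}\label{small}
\eps < \frac{c}{2r q_{\max}^{2rk}}
\end{equation}
for some positive integer $q_{\max}$ that bounds the elements of $S$.
\end{definition}

Our aim is a simple proof of the following result.

\begin{theorem}[Multiplier theorem, real form]\label{main}
Suppose that $(d,k,S,\eps)$ is $(r,c)$-good, and that $m\in C_c^\infty(\R^d)$ is supported in $[-\eps,\eps]^d$. For every finite-dimensional Hilbert space $H$ and all complex numbers $\lambda_A$ with $|\lambda_A|\leq 1$,
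$$ \Big\| \sum_{A \subseteq S:\, |A|\leq k} \lambda_A \Op_{m;\Sigma_A} \Big\|_{B(\ell^{2r}(\Z^d;H))} \leq 3^d (4r)^k \|\Op_m\|_{B(L^{2r}(\R^d))}. $$
In particular, this bound holds for $\Op_{m;\Sigma_{\leq k}}$.
\end{theorem}

This contains \cite[Theorem 1.4]{tao}, in which the constant is
$$ O_c(1)^d\, O\big(r \log^{1/2}(2+k)\big)^k. $$
The earlier bounds of Ionescu and Wainger \cite{IW}, Mirek \cite{mirek}, and Mirek, Stein, and Zorin-Kranich \cite{MSZ} lose a power of $\log|S|$. There are also recent versions for the set of all fractions with denominator at most $N$ \cite{KMPWW}, \cite{KMSZ}. For that set a loss in $N$ is unavoidable \cite{KMSZ}, \cite{slomian}, and we do not treat it here.

As far as we know, all previous proofs rest on the superorthogonality of denominators and of numerators; see Pierce \cite{pierce} for an account. To reach a bound independent of $S$, Tao combines these two properties with a Khintchine inequality for hypersystems, random decoupling, the sunflower bounds of \cite{alwz}, \cite{rao}, \cite{bcw}, the sampling principle of \cite{msw}, and a square function estimate of Rubio de Francia type. Of these ingredients we keep only a form of the last. Our argument runs as follows, with $G \coloneqq (\Z/Q_S\Z)^d$.

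\begin{itemize}
\item[(i)] We lift $f$ to a function $\Lift f$ on $\R^d\times G$. The function to be estimated is the restriction of $\Op_m \Lift f$ to the diagonal copy of $\Z^d$. By Poisson summation, this restriction preserves the $L^{2r}$ norm \emph{exactly}. This removes $m$, and it remains to bound $\Lift$.
\item[(ii)] For fixed $x \in \R^d$, the function $\Lift f(x,\cdot)$ is an average over a random lattice point near $x$. By Poisson summation again, any $2k$ of the residues of this point modulo the elements of $S$ are \emph{exactly} independent and uniform.
\item[(iii)] Since $G$ is a product space, induction on its factors bounds the $L^{2r}$ norm of $\Lift f(x,\cdot)$ by certain mixed norms. These are controlled using only the independence in (ii) and interpolation.
\end{itemize}

Several of these ideas have earlier sources. The inequality behind (iii), Theorem \ref{hyper} below, is a Hilbert-valued form of the global hypercontractivity of Keevash, Lifshitz, Long, and Minzer \cite{KLLM} and of Keller, Lifshitz, and Marcus \cite{KLM}. Proving it by tensorization is the method of \cite{KLM}. It is also a relative of Rosenthal's inequality for $U$-statistics \cite{GLZ}. Green and Sawhney \cite{GS} applied global hypercontractivity to functions on the integers by lifting them to a product of cyclic groups and comparing even moments; their goal was a level-$d$ inequality for bounded functions. The interpolation in (iii) is modelled on \cite[Theorem 4.3(ii)]{tao}, and the use of $\R^d\times G$ follows the adelic viewpoint of \cite{KMT}, \cite{tao}. Our contribution is the reduction in (i) and (ii), together with the observation that the resulting problem needs only $2k$-wise independence (Proposition \ref{core}).

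The same lift yields the other two main results of \cite{tao}. Let $\A_\Z^d = \R^d\times\hat\Z^d$, where $\hat \Z$ is the group of profinite integers with its Haar probability measure. The dual group is $\R^d\times(\Q/\Z)^d$, and it maps to $\T^d$ by $\pi(\theta,\alpha) \coloneqq \alpha+\theta$. Put $\Omega \coloneqq [-\eps,\eps]^d\times\Sigma_{\leq k}$. A superscript on a function space will indicate Fourier support. Functions $F \in L^2(\A_\Z^d;H)^\Omega$ have continuous representatives, so we may sample them by $\Sample F(n) \coloneqq F(n,n)$ for $n \in \Z^d$. Set
\begin{equation}\label{M-def}
M \coloneqq \Big(\frac{1+c}{1-c}\Big)^d (4r)^k.
\end{equation}

\begin{theorem}[Sampling on major arcs]\label{main-sampling}
Suppose that $(d,k,S,\eps)$ is $(r,c)$-good, and let $H$ be a finite-dimensional Hilbert space. Then $\Sample$ maps $L^2(\A_\Z^d;H)^\Omega$ bijectively onto $\ell^2(\Z^d;H)^{\pi(\Omega)}$, and for $(2r)'\leq p\leq 2r$ it satisfies
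$$ M^{-1}\|F\|_{L^p(\A_\Z^d;H)} \leq \|\Sample F\|_{\ell^p(\Z^d;H)} \leq M \|F\|_{L^p(\A_\Z^d;H)}. $$
It therefore extends to an isomorphism between the corresponding closed subspaces of $L^p$ and $\ell^p$.
\end{theorem}

A symbol $m(\theta,\alpha)$ on $\R^d\times(\Q/\Z)^d$ defines a Fourier multiplier $\Op_m$ on $\A_\Z^d$. It also defines an operator $\Op_{m;\Sigma}$ on $\Z^d$, by \eqref{op-def} with $m(\theta,\alpha)$ in place of $m(\theta)$.

\begin{theorem}[Multiplier theorem, adelic form]\label{main-adelic}
Keep the hypotheses of Theorem \ref{main-sampling}. Suppose that $m(\cdot,\alpha)$ is smooth and supported in $[-\eps,\eps]^d$ for each $\alpha$, and vanishes for all but finitely many $\alpha$. Then for $(2r)'\leq p\leq 2r$,
$$ \|\Op_{m;\Sigma_{\leq k}}\|_{B(\ell^p(\Z^d;H))} \leq M^2 \|\Op_m\|_{B(L^p(\A_\Z^d))}. $$
\end{theorem}

These contain \cite[Theorems 1.6 and 1.7]{tao}. Step (iii) occupies Sections \ref{hyper-sec} and \ref{indep-sec}, and all three theorems are proved in Section \ref{proofs-sec}.

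\subsection{Notation}

Hilbert spaces are complex and finite-dimensional, with norm $\|\cdot\|$ and inner product linear in the first variable. We write $B(X)$ for the bounded operators on $X$, and $p'$ for the exponent dual to $p$. The groups $G$ and $G_A$ (defined below) carry the uniform probability measure, and $\E_y$ is the average in $y$. Random variables on an auxiliary probability space are in boldface, and $\Ex$ is their expectation.

Besides basic Fourier analysis, we use two classical facts. The first is the Riesz--Thorin theorem \cite[Theorem 2.2.1]{HNVW}: if $H,H'$ are Hilbert spaces, and a linear map $L^p(X;H)\to L^p(Y;H')$ has norm at most $C$ for two values of $p\in[1,\infty]$, then it has norm at most $C$ for all values in between. The second is the Marcinkiewicz--Zygmund inequality \cite{mz}: for $1\leq p<\infty$ and any linear operator $T$ on $L^p(X)$,
\begin{equation}\label{mz}
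\|T\|_{B(L^p(X;H))} \leq \|T\|_{B(L^p(X))}.
\end{equation}
To see this, apply the scalar bound to $\langle f,\omega\rangle$, raise to the power $p$, and average over unit vectors $\omega\in H$. The average of $|\langle a,\omega\rangle|^p$ is a fixed positive multiple of $\|a\|^p$.

\section{Hypercontractivity}\label{hyper-sec}

By the Chinese remainder theorem, $G = \prod_{q\in S} G_q$ with $G_q \coloneqq (\Z/q\Z)^d$. For $A \subseteq S$ we write $G_A \coloneqq \prod_{q \in A} G_q$, $y_A \coloneqq (y_q)_{q\in A}$, and $A^c \coloneqq S\setminus A$. Dually, each $\alpha\in\T^d[Q_S]$ is uniquely a sum of elements $\alpha_q\in\T^d[q]$, and $\alpha\in\Sigma_A$ precisely when $\{q:\alpha_q\neq 0\}=A$.

For $u\colon G\to H$, let $u_A$ be the part of the Fourier series of $u$ with frequencies in $\Sigma_A$. Then $u=\sum_A u_A$, and $u_A$ depends only on $y_A$ and has mean zero in $y_q$ for each $q\in A$. Let $\E_q$ be the operator that averages in $y_q$, and define
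$$ D_A u \coloneqq \prod_{q\in A}(I-\E_q)u = \sum_{B\supseteq A} u_B. $$
We say that $u$ has \emph{degree at most $j$} if $u_A=0$ whenever $|A|>j$. Equivalently, $u$ is a sum of functions that each depend on at most $j$ of the coordinates $y_q$. Thus the degree of a product is at most the sum of the degrees.

Throughout this section and the next, $p=2r$. Define the mixed norm $[u]$ by
\begin{equation}\label{mixed}
[u]^p \coloneqq \sum_{A\subseteq S} \E_{y_A}\big(\E_{y_{A^c}}\|D_Au(y)\|^2\big)^{r}.
\end{equation}

\begin{theorem}[Hypercontractive inequality]\label{hyper}
Every $u\colon G\to H$ satisfies
$$ \Big\|\sum_{A\subseteq S} p^{-|A|}u_A\Big\|_{L^p(G;H)} \leq [u]. $$
\end{theorem}

\begin{proof}
We start with one coordinate. If $a\in H$ and $b\colon G_q\to H$ has mean zero, we claim that
\begin{equation}\label{one}
\E\|a+b/p\|^p \leq \big(\E\|a+b\|^2\big)^r + \E\|b\|^p.
\end{equation}
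Expand $\langle a+b/p,a+b/p\rangle^r$. The terms containing $b$ exactly once have mean zero. For $2\leq j\leq p$, those containing $b$ exactly $j$ times have total size at most
$$ \binom pj p^{-j}\|a\|^{p-j}\|b\|^j \leq \frac1{j!}\big(\|a\|^{p-2}\|b\|^2+\|b\|^p\big). $$
Since $\sum_{j\geq2}1/j!<1$, the left side of \eqref{one} is at most
$$ \|a\|^p+\|a\|^{p-2}\,\E\|b\|^2+\E\|b\|^p \leq \big(\|a\|^2+\E\|b\|^2\big)^r+\E\|b\|^p, $$
which proves \eqref{one}.

Now put $N_A \coloneqq \prod_{q\in A}\big(\E_q+p^{-1}(I-\E_q)\big)$, so that the function in the theorem is $N_Su$. We induct on $|S|$, for all Hilbert spaces at once. The case $S=\emptyset$ is trivial. Otherwise pick $q\in S$ and let $S' \coloneqq S\setminus\{q\}$. Apply \eqref{one} in the variable $y_q$, with $a = \E_q N_{S'}u$ and $b = (I-\E_q)N_{S'}u$, and average over $y_{S'}$. This gives
$$ \E_y\|N_Su\|^p \leq \E_{y_{S'}}\big(\E_{y_q}\|N_{S'}u\|^2\big)^r + \E_{y_q}\E_{y_{S'}}\|N_{S'}D_{\{q\}}u\|^p. $$
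In the first term, regard $u$ as a function on $G_{S'}$ with values in the Hilbert space $L^2(G_q;H)$. The induction hypothesis bounds this term by the part of \eqref{mixed} with $q\notin A$. In the second term, apply the induction hypothesis to $D_{\{q\}}u$ for each fixed $y_q$. This bounds it by the part of \eqref{mixed} with $q\in A$.
\end{proof}

\begin{corollary}\label{hyper-cor}
If $u$ has degree at most $k$ and $|\lambda_A|\leq1$ for all $A$, then
$$ \Big\|\sum_{|A|\leq k}\lambda_Au_A\Big\|_{L^p(G;H)} \leq p^k[u]. $$
\end{corollary}

\begin{proof}
Two distinct supersets of $A$ differ at an element of $A^c$. Hence for each fixed $y_A$ we have the orthogonality relation
$$ \E_{y_{A^c}}\|D_Au\|^2=\sum_{B\supseteq A}\E_{y_{A^c}}\|u_B\|^2. $$
It follows that $v \coloneqq \sum_{|B|\leq k}p^{|B|}\lambda_Bu_B$ satisfies $[v]\leq p^k[u]$. Now apply Theorem \ref{hyper} to $v$.
\end{proof}

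\section{Limited independence bound}\label{indep-sec}

A random element $\bz$ of $G$ is \emph{$j$-wise uniform} if $\bz_A$ is uniformly distributed on $G_A$ whenever $|A|\leq j$. Equivalently, $\Ex v(\bz)=\E_yv(y)$ for every $v$ of degree at most $j$. Given coefficients with $|\lambda_A|\leq1$, define the kernels
\begin{equation}\label{K-def}
K_A(y) \coloneqq \sum_{\alpha\in\Sigma_A}e(-y\cdot\alpha), \qquad K \coloneqq \sum_{|A|\leq k}\lambda_AK_A.
\end{equation}

\begin{proposition}[Limited independence suffices]\label{core}
Let $\bz$ be $2k$-wise uniform, and let $\bg$ be a bounded $H$-valued random variable on the same probability space. Then for $p = 2r$,
$$ \E_y\big\|\Ex\big(\bg\, K(y-\bz)\big)\big\|^p \leq (2p)^{kp}\,\Ex\|\bg\|^p. $$
\end{proposition}

\begin{proof}
Define $u(y) \coloneqq \sum_{|A|\leq k}\Ex(\bg\, K_A(y-\bz))$. This function has degree at most $k$, and its components $u_A$ are the individual summands. By Corollary \ref{hyper-cor}, it is enough to prove that
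\begin{equation}\label{goal}
[u]\leq 2^k\|\bg\|_{L^p}.
\end{equation}
We shall use the identity
\begin{equation}\label{dual}
\E_y\langle u(y),v(y)\rangle=\Ex\langle\bg,v(\bz)\rangle \quad\text{for all $v \colon G \to H$ of degree at most $k$},
\end{equation}
which is immediate when $v$ is a vector times a character, and follows in general by additivity.

Let $Y$ be the set of pairs $(A,w)$ with $A\subseteq S$ and $w\in G_A$, and give $(A,w)$ the mass $1/|G_A|$. Define $v_{A,w}(y) \coloneqq D_Au(w,y_{A^c})$, which depends linearly on $\bg$. Then $[u]$ is the norm of $(A,w)\mapsto v_{A,w}$ in $L^p(Y;L^2(G;H))$. By Riesz--Thorin, it suffices to prove \eqref{goal} for the exponents $2$ and $\infty$.

\emph{The exponent $2$.} The function $\|u\|^2$ has degree at most $2k$, so $\Ex\|u(\bz)\|^2=\|u\|_{L^2}^2$. Taking $v=u$ in \eqref{dual} and using Cauchy--Schwarz, we get $\|u\|_{L^2}\leq\|\bg\|_{L^2}$. Therefore
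$$ \sum_A\|D_Au\|_{L^2}^2=\sum_{|B|\leq k}2^{|B|}\|u_B\|_{L^2}^2\leq2^k\|\bg\|_{L^2}^2. $$

\emph{The exponent $\infty$.} Fix $(A,w)$ and write $v=v_{A,w}$. We may assume that $|A|\leq k$, as otherwise $v=0$. Then $v$ depends only on $y_{A^c}$ and has degree at most $k-|A|$. By the definition of $D_A$,
$$ v=\E_{y_A}(\kappa u), \qquad\text{where}\qquad \kappa(y) \coloneqq \prod_{q\in A}\big(q^d1_{y_q=w_q}-1\big). $$
Since $\kappa$ is real and $\kappa v$ has degree at most $k$, \eqref{dual} and Cauchy--Schwarz give
\begin{align*}
\|v\|_{L^2}^2 &=\E_y\langle u,\kappa v\rangle=\Ex\langle\bg,\kappa(\bz)v(\bz)\rangle\\
&\leq\|\bg\|_{L^\infty}\big(\Ex|\kappa(\bz)|\big)^{1/2}\big(\Ex|\kappa(\bz)|\,\|v(\bz)\|^2\big)^{1/2}.
\end{align*}
Both $|\kappa|$ and $|\kappa|\,\|v\|^2$ have degree at most $|A|+2(k-|A|)\leq2k$, so the last two expectations may be replaced by averages over $G$. As $\kappa$ and $v$ depend on disjoint sets of coordinates, the right side equals $\|\bg\|_{L^\infty}\|\kappa\|_{L^1}\|v\|_{L^2}$. Finally $\|\kappa\|_{L^1}\leq2^{|A|}$, and so $\|v\|_{L^2}\leq2^k\|\bg\|_{L^\infty}$.
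\end{proof}

When $\bz$ is uniform on $G$, $\bg$ is a function of $\bz$, and all $\lambda_A = 1$, the proposition says that the projection onto degree at most $k$ is bounded on $L^p$. That case is a theorem of Bourgain \cite{bourgain}; see also Kwapie\'n \cite{kwapien}.

\section{Proof of main theorems}\label{proofs-sec}

Let $(d,k,S,\eps)$ be $(r,c)$-good. We regard functions on $G$ as periodic functions on $\Z^d$. Say that a continuous function $\phi$ on $\R^d$ has \emph{bandwidth $\delta$} if $\phi(x)=O(\prod_i(1+|x_i|)^{-2})$ and $\hat\phi$ is supported in $[-\delta,\delta]^d$. Bandwidth is preserved by translation, reflection, and conjugation, and bandwidths add under multiplication.

\begin{lemma}[Exact quadrature]\label{quad}
\leavevmode
\begin{itemize}
\item[(i)] If $\phi \colon \R^d \to \C$ has bandwidth $\delta$, $v\colon G\to\C$ has degree at most $j$, and $\delta q_{\max}^j<1$, then
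$$ \sum_{n\in\Z^d}\phi(n)v(n)=\Big(\int_{\R^d}\phi(x)\,dx\Big)\,\E_yv(y). $$
\item[(ii)] Let $F(x,y)=\sum_{\alpha\in\Sigma_{\leq k}}\phi_\alpha(x)e(-y\cdot\alpha)$, where each $\phi_\alpha\colon\R^d\to H$ has bandwidth $\eps/c$. Then
$$ \sum_{n\in\Z^d}\|F(n,n)\|^{2r}=\int_{\R^d}\E_y\|F(x,y)\|^{2r}\,dx. $$
\end{itemize}
\end{lemma}

\begin{proof}
For (i), we may take $v(y)=e(y\cdot\alpha)$ with $\alpha\in\Sigma_A$ and $|A|\leq j$. By Poisson summation, the left side is the sum of $\hat\phi(\theta)$ over all $\theta \in \R^d$ congruent to $\alpha$ modulo $\Z^d$. (The formula applies because the periodization of $\phi(x) e(x \cdot \alpha)$ converges locally uniformly and has finitely many nonzero Fourier coefficients.) Each such $\theta$ lies in $Q_A^{-1}\Z^d$, and $Q_A^{-1}>\delta$. So only $\theta=0$ can contribute, and it occurs exactly when $\alpha=0$.

For (ii), $\langle F,F\rangle^r$ is a finite sum of products $\phi(x)v(y)$ in which $\phi$ has bandwidth $2r\eps/c$ and $v$ has degree at most $2rk$. By \eqref{small}, part (i) applies to each product.
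\end{proof}

We now define the lift. The Fej\'er kernel $\Phi_\delta(s) \coloneqq \sin^2(\pi\delta s)/(\pi^2\delta s^2)$ on $\R$ is nonnegative and has Fourier transform $\max(1-|\theta|/\delta,0)$. For a parameter $0<t<1$, put $C_t \coloneqq \frac{1+t}{1-t}$ and
$$ V(x) \coloneqq \prod_{i=1}^d\frac{\Phi_{\eps/t}(x_i)-t\Phi_\eps(x_i)}{1-t}, \qquad W(x) \coloneqq \prod_{i=1}^d\frac{\Phi_{\eps/t}(x_i)+t\Phi_\eps(x_i)}{1+t}. $$
Thus $V$ is a de la Vall\'ee Poussin kernel. Both functions have bandwidth $\eps/t$, and
\begin{equation}\label{VW}
\hat V=1\text{ on }[-\eps,\eps]^d, \qquad |V|\leq C_t^dW, \qquad \int_{\R^d}W=1.
\end{equation}
With $K$ as in \eqref{K-def}, define
$$ \Lift f(x,y) \coloneqq \sum_{n\in\Z^d}f(n)V(x-n)K(y-n), \qquad (x,y)\in\R^d\times G. $$

\begin{proposition}[Bound for the lift]\label{lift}
If $\eps q_{\max}^{2k}<t$, then
$$ \|\Lift f\|_{L^{2r}(\R^d\times G;H)}\leq C_t^d(4r)^k\|f\|_{\ell^{2r}(\Z^d;H)}. $$
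\end{proposition}

\begin{proof}
Fix $x \in \R^d$. Lemma \ref{quad}(i) shows that $\sum_nW(x-n)v(n)=\E_yv(y)$ for every $v$ of degree at most $2k$. In other words, $n\mapsto W(x-n)$ is the law of a random point $\bn\in\Z^d$ whose image $\bz$ in $G$ is $2k$-wise uniform. Put $\bg \coloneqq f(\bn)V(x-\bn)/W(x-\bn)$. By \eqref{VW} we have $\|\bg\|\leq C_t^d\|f(\bn)\|$, and since $V$ vanishes wherever $W$ does, $\Lift f(x,y)=\Ex(\bg\, K(y-\bz))$. Proposition \ref{core} therefore gives
$$ \E_y\|\Lift f(x,y)\|^{2r}\leq\big(C_t^d(4r)^k\big)^{2r}\sum_{n \in \Z^d}W(x-n)\|f(n)\|^{2r}. $$
Now integrate in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $t=1/2$, so that $C_t=3$. By \eqref{small}, Proposition \ref{lift} applies. Let $f$ be finitely supported, and let $F \coloneqq \Op_m\Lift f$, where $\Op_m$ acts in the variable $x$. Since $m\hat V=m$,
$$ F(x,y)=\sum_{l\in\Z^d}f(l)\check m(x-l)K(y-l). $$
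This has the form required in Lemma \ref{quad}(ii), and comparison with \eqref{op-def} shows that $F(n,n)=\sum_{|A|\leq k}\lambda_A\Op_{m;\Sigma_A}f(n)$. Using Lemma \ref{quad}(ii), then \eqref{mz} for each fixed $y$, and then Proposition \ref{lift}, we obtain
\begin{align*}
\Big\|\sum_{|A|\leq k}\lambda_A\Op_{m;\Sigma_A}f\Big\|_{\ell^{2r}(\Z^d;H)}&=\|\Op_m\Lift f\|_{L^{2r}(\R^d\times G;H)}\\
&\leq\|\Op_m\|_{B(L^{2r}(\R^d))}\|\Lift f\|_{L^{2r}(\R^d\times G;H)}\\
&\leq3^d(4r)^k\|\Op_m\|_{B(L^{2r}(\R^d))}\|f\|_{\ell^{2r}(\Z^d;H)}.
\end{align*}
The theorem follows by density.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main-sampling} and \ref{main-adelic}]
Take $t=c$ and all $\lambda_A=1$. Since $G$ is a quotient of $\hat\Z^d$, we may view $\Lift f$ as a function on $\A_\Z^d$. The kernel $\Psi(x,y) \coloneqq V(x)K(y)$ is real and even, so the adjoint of $\Lift$ is $\Lift^*F(n)=(F*\Psi)(n,n)$. We claim that
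\begin{equation}\label{both}
\|\Lift\|_{\ell^p\to L^p}\leq M \quad\text{and}\quad \|\Lift^*\|_{L^p\to\ell^p}\leq M \qquad\text{for }(2r)'\leq p\leq2r.
\end{equation}
By duality and interpolation it is enough to treat $p=2r$. The first bound is then Proposition \ref{lift}. For the second, we may take $F$ continuous and compactly supported, and then Lemma \ref{quad}(ii) gives $\|\Lift^*F\|_{\ell^{2r}}=\|F*\Psi\|_{L^{2r}}$. Convolution with $V$ on $\R^d$ has norm at most $C_c^d$, by \eqref{VW}. Convolution with $K$ on $\hat\Z^d$ has norm at most $(4r)^k$, by Proposition \ref{core} with $\hat\Z^d$ as the probability space and $\bz$ the projection to $G$. This proves \eqref{both}.

On the Fourier side, $\hat\Psi(\theta,\alpha)=\hat V(\theta)1_{\Sigma_{\leq k}}(\alpha)$, and for $f\in\ell^2$ and $F\in L^2$ we have
\begin{equation}\label{fourier}
\begin{split}
\widehat{\Lift f}(\theta,\alpha)&=\hat\Psi(\theta,\alpha)\hat f(\alpha+\theta),\\
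\Lift^*F(n)&=\sum_\alpha\int_{\R^d}\hat\Psi(\theta,\alpha)\hat F(\theta,\alpha)e(-n\cdot(\alpha+\theta))\,d\theta.
\end{split}
\end{equation}
The function $\hat\Psi$ equals $1$ on $\Omega$ and is supported in $[-\eps/c,\eps/c]^d\times\Sigma_{\leq k}$. The map $\pi$ is injective on the latter set, because distinct points of $\Sigma_{\leq k}+\Z^d$ are at $\ell^\infty$ distance at least $q_{\max}^{-2k}>2\eps/c$. So \eqref{fourier} shows that $\Lift^*$ agrees with $\Sample$ on $L^2(\A_\Z^d;H)^\Omega$, and that $\Lift^*$ and $\Lift$ are mutually inverse maps between this space and $\ell^2(\Z^d;H)^{\pi(\Omega)}$. Theorem \ref{main-sampling} now follows from \eqref{both}.

For $m$ as in Theorem \ref{main-adelic}, \eqref{fourier} gives $\Op_{m;\Sigma_{\leq k}}=\Lift^*\Op_m\Lift$. That theorem therefore follows from \eqref{both} and \eqref{mz}.
\end{proof}

\begin{remark}
One can gain a logarithm in $r$. As in \cite{KLM}, the factor $1/p$ in \eqref{one} can be enlarged, say to $\rho \coloneqq \log(4r)/(4r) \leq 1/2$. Indeed, the terms of the expansion that contain $b$ at least twice are bounded in total by $(\|a\|+\rho\|b\|)^p\leq\|b\|^p$ when $\|b\|\geq2\|a\|$. Otherwise they are bounded by
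$$ \tfrac14(1+2\rho)^p\|a\|^{p-2}\|b\|^2\leq r\|a\|^{p-2}\|b\|^2, $$
which is still absorbed by $(\|a\|^2+\E\|b\|^2)^r$ after averaging. The rest of the argument is unchanged, so $(4r)^k$ may be replaced by $(8r/\log(4r))^k$ in Theorem \ref{main} and in \eqref{M-def}. This has the same order as the bound in \cite{kwapien} for fully independent coordinates.
\end{remark}

\begin{thebibliography}{99}

\bibitem{alwz} R. Alweiss, S. Lovett, K. Wu, J. Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. \textbf{194} (2021), 795--815.

\bibitem{bcw} T. Bell, S. Chueluecha, L. Warnke, \emph{Note on sunflowers}, Discrete Math. \textbf{344} (2021), 112367.

\bibitem{bourgain} J. Bourgain, \emph{Walsh subspaces of $L^p$-product spaces}, S\'eminaire d'Analyse Fonctionnelle 1979--1980, Exp. 4A, \'Ecole Polytechnique, Palaiseau, 1980.

\bibitem{GLZ} E. Gin\'e, R. Lata{\l}a, J. Zinn, \emph{Exponential and moment inequalities for $U$-statistics}, High Dimensional Probability II, Progr. Probab. \textbf{47}, Birkh\"auser, 2000, 13--38.

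\bibitem{GS} B. Green, M. Sawhney, \emph{New bounds for the Furstenberg--S\'ark\"ozy theorem}, arXiv:2411.17448.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar, L. Weis, \emph{Analysis in Banach Spaces, Volume I}, Springer, 2016.

\bibitem{IW} A. D. Ionescu, S. Wainger, \emph{$L^p$ boundedness of discrete singular Radon transforms}, J. Amer. Math. Soc. \textbf{19} (2006), 357--383.

\bibitem{KLLM} P. Keevash, N. Lifshitz, E. Long, D. Minzer, \emph{Hypercontractivity for global functions and sharp thresholds}, J. Amer. Math. Soc. \textbf{37} (2024), 245--279.

\bibitem{KLM} N. Keller, N. Lifshitz, O. Marcus, \emph{Sharp hypercontractivity for global functions}, arXiv:2307.01356.

\bibitem{KMPWW} D. Kosz, M. Mirek, S. Peluse, R. Wan, J. Wright, \emph{The multilinear circle method and a question of Bergelson}, arXiv:2411.09478.

\bibitem{KMSZ} D. Kosz, M. Mirek, W. S{\l}omian, J. Zhang, \emph{Remarks on the Ionescu--Wainger multiplier theorem}, arXiv:2606.12663.

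\bibitem{KMT} B. Krause, M. Mirek, T. Tao, \emph{Pointwise ergodic theorems for non-conventional bilinear polynomial averages}, Ann. of Math. \textbf{195} (2022), 997--1109.

\bibitem{kwapien} S. Kwapie\'n, \emph{On Hoeffding decomposition in $L_p$}, Illinois J. Math. \textbf{54} (2010), 1205--1211.

\bibitem{msw} A. Magyar, E. M. Stein, S. Wainger, \emph{Discrete analogues in harmonic analysis: spherical averages}, Ann. of Math. \textbf{155} (2002), 189--208.

\bibitem{mz} J. Marcinkiewicz, A. Zygmund, \emph{Quelques in\'egalit\'es pour les op\'erations lin\'eaires}, Fund. Math. \textbf{32} (1939), 115--121.

\bibitem{mirek} M. Mirek, \emph{Square function estimates for discrete Radon transforms}, Anal. PDE \textbf{11} (2018), 583--608.

\bibitem{MSZ} M. Mirek, E. M. Stein, P. Zorin-Kranich, \emph{Jump inequalities for translation-invariant operators of Radon type on $\Z^d$}, Adv. Math. \textbf{365} (2020), 107065.

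\bibitem{pierce} L. B. Pierce, \emph{On superorthogonality}, J. Geom. Anal. \textbf{31} (2021), 7096--7183.

\bibitem{rao} A. Rao, \emph{Coding for sunflowers}, Discrete Anal. (2020), Paper No. 2.

\bibitem{slomian} W. S{\l}omian, \emph{Sharp bounds in Ionescu--Wainger multiplier theorem for canonical fractions}, arXiv:2609.16426.

\bibitem{tao} T. Tao, \emph{The Ionescu--Wainger multiplier theorem and the adeles}, Mathematika \textbf{67} (2021), 647--677. Theorem numbers refer to arXiv:2008.05066.

\end{thebibliography}

\end{document}
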